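\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{notations}[theorem]{Notations}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Res}{Res}
\newcommand{\ov}{\overline}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\p}{\mathfrak{p}}
\numberwithin{equation}{section}

\begin{document}

\title{On the characteristic exponents of Dixmier pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
To elements $P,Q$ of the first Weyl algebra with $[Q,P]=1$ one attaches characteristic exponents $j_1>\dots>j_h$. We prove that in a reduced counterexample to the Dixmier conjecture one of $j_2,\dots,j_{h-2}$ must take the smallest value that is arithmetically possible. This rules out all the other sequences of exponents, of any length, and in particular all those with $h\le 3$.
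\end{abstract}

\maketitle

\section*{Introduction}

Let $W=k[x][\partial]$ be the first Weyl algebra over a field $k$ of characteristic zero. The conjecture of Dixmier~\cite{D} says that two elements with $[Q,P]=1$ always generate $W$. As evidence for it, Guccione, Guccione and Valqui~\cite{GGV1} proved that the centralizer of such a $P$ is $k[P]$. If the conjecture fails, there is a counterexample in which $P$ is monic and neither of the orders $N$ of $P$ and $N'$ of $Q$ divides the other. The centralizer of $P$ among the pseudo-differential operators is $k((P^{-1/N}))$, and this yields an expansion of $Q$ in powers of $P^{1/N}$. Let $j_1>\dots>j_h$ be its characteristic exponents and let $e_i=\gcd(N,j_1,\dots,j_i)$. Each $N+j_i$ is a positive multiple of $e_i$. Our main result, Theorem~\ref{main}, is that
$$
N+j_i=e_i\qquad\text{for some $i$ with $2\le i\le h-2$.}
$$
In particular $h\ge4$. We do not exclude this extremal case, so the conjecture itself is not proved here.

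The closest earlier results concern the plane Jacobian conjecture, which implies that of Dixmier~\cite{T,BK}. Abhyankar settled the case of two characteristic pairs (see~\cite{A,ML}). Beyond that case, Newton polygons give lower bounds for the degrees and lists of candidates~\cite{GGV2,GGV3,GGHV}. Kanel-Belov and Fedorov~\cite{KF} found an obstruction, special to operators, for the orders two and three. Zheglov~\cite{Z} has announced a proof of the whole conjecture. The problem is still treated as open in~\cite{KF}, and we use nothing from~\cite{Z}.

The proof has two parts. First we deform the coefficients of the expansion. This deformation is isomonodromic, as in Moore's work on the string equation~\cite{Mr}. We show that it is also $p$-integral, and hence algebraic by the method of the Chudnovskys, Andr\'e and Bost~\cite{An,Bo}. Reduction modulo $p$, used as in~\cite{T,BK,KF}, then produces a counterexample to the Jacobian conjecture whose characteristic coefficients are algebraically independent. In the second part we degenerate these coefficients and obtain a counterexample with fewer exponents. This descent can only stop at an extremal exponent.

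\section{Preliminaries}

In this section we define the exponents and state the known results that we need. For a pseudo-differential operator $R$ we let $R_+$ denote its differential part, and we set $R_-=R-R_+$. We call $(P,Q)$ a \emph{reduced pair} if $[Q,P]=1$, $P=\partial^N+O(\partial^{N-2})$, and neither of $N$ and $N'=\ord Q$ divides the other.

A counterexample to the conjecture with $\deg P+\deg Q$ minimal gives a reduced pair. Indeed, its leading forms Poisson commute, so if one degree divided the other we could subtract a power and lower the sum. It remains to make an affine change of generators and to rescale. From now on $(P,Q)$ is a reduced pair.

There is $U=1+\sum_{j>0}w_j\partial^{-j}$, with $w_j\in k[x]$, such that $P=U\partial^NU^{-1}$. The operator $U^{-1}QU+N^{-1}x\partial^{1-N}$ commutes with $\partial^N$, so it has constant coefficients. Multiplying $U$ on the right by a series in $\partial^{-1}$ we remove its terms of order less than $-N$. Thus
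\begin{equation}\label{conj}
Q=U\bigl(q(\partial)-N^{-1}x\partial^{1-N}\bigr)U^{-1},\qquad q(z)=\sum_{j=-N}^{N'}c_jz^j .
\end{equation}
With $L=U\partial U^{-1}=P^{1/N}$, this gives
\begin{equation}\label{exp}
Q=q(L)-N^{-1}x\partial^{1-N}+O(\partial^{-N}).
\end{equation}
Translating $x$ we assume that $c_{1-N}=0$.

\begin{notations}
Let $J=\{j>1-N:c_j\neq0\}\cup\{1-N\}$ and $e_0=N$. We write
\begin{itemize}
\item[-] $j_i=\max\{j\in J:e_{i-1}\nmid j\}$ and $e_i=\gcd(e_{i-1},j_i)$, until we reach $e_h=1$,
\item[-] $s_i=1+j_i/N$,
\item[-] $h'$ for the number of indices $i$ with $j_i>1-N$.
\end{itemize}
The $j_i$ are the \emph{characteristic exponents}. Note that $s_1=1+n/m$, with $m,n\ge2$ coprime.
\end{notations}

Specializing the coefficients of $P$ and $Q$, while keeping the nonzero $c_j$ invertible, we may and do assume that $k$ is a number field.

\begin{theorem}[\cite{T,BK}]\label{center}
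For almost all primes $\p$ of $k$ the following holds. Let $F$ be the residue field and $p$ its characteristic. Then $P^p$ and $Q^p$ lie in the center $Z=F[x^p,\partial^p]$ of $F[x][\partial]$, and $Z$ is \'etale over $Z'=F[P^p,Q^p]$. Consequently $F[x][\partial]=F\langle P,Q\rangle\otimes_{Z'}Z$, both sides being Azumaya algebras of the same rank.
\end{theorem}

Next we state the isomonodromy theorem. Let $\lambda=z^N$ and let $\zeta\in\C$ be a primitive $N$-th root of unity.

\begin{theorem}\label{iso}
Let $T$ be a simply connected complex manifold and let $\theta_0\in T$. Let $\xi(z,\theta)$ be the sum of a polynomial in $z$, holomorphic in $\theta\in T$, and a constant multiple of $\log z$. Assume that for $0<b<N$ the degree of $\xi(z)-\xi(\zeta^bz)$ is positive and independent of $\theta$, and set
$$
E=\bigl((\zeta^bz)^ae^{\xi(\zeta^bz)}\bigr)_{0\le a,b<N}.
$$
Let $G_0\in GL_N(\C[[\lambda^{-1}]])$ be such that $G_0E(\theta_0)$ is a formal solution of a system $\partial_\lambda Y=A(\lambda)Y$ with $A$ polynomial. Then there is a series $G(\lambda,\theta)$ in $\lambda^{-1}$, with meromorphic coefficients, such that:
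\begin{enumerate}
\item $G(\lambda,\theta_0)=G_0$ and $G(\infty,\theta)=G_0(\infty)$,
\item $d_\theta(GE)\,(GE)^{-1}$ is polynomial in $\lambda$,
\item locally on $T$, the coefficients of $G$ and $G^{-1}$ have a common holomorphic denominator, which is $1$ near $\theta_0$.
\end{enumerate}
\end{theorem}

This goes back to Malgrange~\cite{Ma}. In the present generality it combines two results. Since the degrees are constant, the Stokes structure at $\theta_0$ extends uniquely over $T$ and defines a bundle on $\mathbb P^1\times T$ with an integrable connection of formal type $E$ (\cite[Chapter~4]{Mo}, applied equivariantly on the $z$-line). This bundle is trivial at $\theta_0$. So it has a trivialization normalized at $\lambda=\infty$ which, like its dual, is meromorphic on $T$~\cite[I.5]{S}.

We set $\{g,f\}=g_yf_x-g_xf_y$, and we call $(f,g)$ a \emph{Jacobian pair} if $f,g$ are polynomials with $\{g,f\}=1$.

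\begin{theorem}\label{known}
Let $(f,g)$ be a Jacobian pair over an algebraically closed field of characteristic zero.
\begin{enumerate}
\item If it is invertible and both restrictions to a line are nonconstant, then one of their degrees divides the other~\cite{AM}.
\item If it is injective on a line, then it is invertible~\cite{G}.
\item If it is not invertible, then after an automorphism there are $1\le A\le B$ such that $f$ has degree $A$ in $x$, has degree $B$ in $y$, and contains $x^Ay^B$~\cite[Cor.~10.2.21]{E}.
\end{enumerate}
\end{theorem}

\section{The deformation of a reduced pair}

Fix integers $n_1,\dots,n_{h'}\ge0$. Let $q_t=\sum c_j(t)z^j$, where $c_{j_i}(t)=(1+t)^{n_i}c_{j_i}$ for $i\le h'$, $c_{-N}(t)=c_{-N}$, and $c_j(t)=(1-t)c_j$ for the other $j$. Set
$$
\xi=xz-\int q_t\,d\lambda\qquad\text{and}\qquad H(z)=\partial_t\xi ,
$$
so that $H$ is a polynomial. We deform $U$ over $k[x][[t]]$ by the equation $\partial_tU=-H(L)_-U$, where $L=U\partial U^{-1}$. Define $P_t=L^N$, and define $Q_t$ by~\eqref{conj} with $q_t$ in place of $q$. A direct computation gives
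\begin{equation}\label{lax}
\partial_tP_t=[H(L)_+,P_t]\qquad\text{and}\qquad\partial_tQ_t=[H(L)_+,Q_t].
\end{equation}
Hence $P_t$ and $Q_t$ are differential operators of orders $N$ and $N'$. They satisfy $[Q_t,P_t]=1$, and~\eqref{exp} with $q_t$.

\begin{lemma}\label{integral}
Let $\sum_\nu f_\nu(x)t^\nu$ be a coefficient of $P_t$ or $Q_t$. There are positive integers $C$ and $d$ such that $\deg f_\nu\le C(\nu+1)$ and $d^{\nu+1}f_\nu\in\mathcal O_k[x]$ for all $\nu$.
\end{lemma}

\begin{proof}
Iterating~\eqref{lax} we obtain the bound on the degree, and an integer $d$ such that $\nu!\,d^{\nu+1}f_\nu$ is integral. Since $\ord_p(\nu!)\le\nu$, it suffices to show that $P_t$ and $Q_t$ are $\p$-integral for almost all $\p$.

Take $\p\nmid N$ as in Theorem~\ref{center}, at which $P$, $Q$ and $q$ are integral. Suppose that $\nu$ is the first index for which the $t^\nu$-coefficients of $P_t$ and $Q_t$ are not both integral. After multiplication by a suitable element of $\p$, these reduce to a nonzero pair $(P',Q')$ over $F$. From $[Q_t,P_t]=1$ we get $[Q',P]+[Q,P']=0$. So $P\mapsto P'$, $Q\mapsto Q'$ defines a derivation $\delta\colon F\langle P,Q\rangle\to F[x][\partial]$. It maps $Z'$ into the centralizer of $P$ and $Q$, which is $Z$. By Theorem~\ref{center} it extends to a derivation of $F[x][\partial]$, and then by continuity to $F[x]((\partial^{-1}))$.

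As $\ord P'\le N-2$, we have $\ord\delta L\le-1$. The coefficients of the powers of $L$ are differential polynomials over $\mathbb Z[1/N]$ in those of $P_t$. So the $t^\nu$-coefficient of~\eqref{exp} gives $\ord\delta(Q-q(L))\le-N$. On the other hand, let $r=\max(\ord\delta x,\ord\delta\partial)\ge0$. Then
$$
\delta L=\delta\partial+O(\partial^{r-1})\qquad\text{and}\qquad\delta(Q-q(L))=-N^{-1}(\delta x)\partial^{1-N}+O(\partial^{r-N}).
$$
Hence both $\delta\partial$ and $\delta x$ have order less than $r$, which is absurd.
\end{proof}

Let $\Delta=\{|x-1|<1\}$ and put $t=e^u-1$.

\begin{lemma}\label{mero}
For each embedding $k\subset\C$, the coefficients of $P_t$ and $Q_t$ are meromorphic functions of $(x,u)\in\Delta\times\C$, holomorphic at $(1,0)$. There is a holomorphic $\tau\ne0$ such that $\tau R\tau$ has holomorphic coefficients for every $R$ in the algebra generated by $P_t$ and $Q_t$.
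\end{lemma}

\begin{proof}
Let $T=\Delta\times\C$ and $\theta_0=(1,0)$. Fix $0<b<N$ and let $i$ be the least index with $\zeta^{be_i}\neq1$. Then $\xi(z)-\xi(\zeta^bz)$ has degree $N+j_i$ at every point of $T$.

The series $\psi=Ue^\xi=(1+\sum w_jz^{-j})e^\xi$ satisfies
$$
P_t\psi=\lambda\psi,\qquad Q_t\psi=-\partial_\lambda\psi,\qquad\partial_t\psi=H(L)_+\psi .
$$
Dividing $\partial^aQ$ by $P$, we see that the matrix $(\partial^a\psi(\zeta^bz))_{a,b}$ at $\theta_0$ solves a polynomial system in $\lambda$. It has the form $G_0E$, with $G_0(\infty)$ lower unitriangular. Let $G$ be as in Theorem~\ref{iso} and let $Y=GE$.

Let $\mathcal V$ be the $\C[\lambda]$-span of the $\partial^a\psi(\theta_0)$ with $a<N$. It contains no nonzero element of the form $O(z^{-1})e^{\xi(\theta_0)}$. Both $\psi$ and $Y_{00}$ have the form $(1+O(z^{-1}))e^\xi$, and all their Taylor coefficients at $\theta_0$ lie in $\mathcal V$. Looking at the lowest Taylor coefficient of the difference, we get $\psi=Y_{00}$.

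The last column of $Y^{-1}$ has entries $N^{-1}(\zeta^bz)^{1-N}\psi^*(\zeta^bz)$, where $\psi^*=(1+\sum w_j^*z^{-j})e^{-\xi}$. Since $(\partial^rY)Y^{-1}$ is polynomial in $\lambda$, we have $\Res_z(\partial^r\psi)\psi^*=0$ for all $r\ge0$. This says that $(U(1+\sum\partial^{-j}w_j^*))_-=0$, and so $U^{-1}=1+\sum\partial^{-j}w_j^*$.

Every divisor on $T$ is principal. So there is $\tau$, with $\tau(\theta_0)\ne0$, such that all the $\tau w_j$ and $\tau w_j^*$ are holomorphic. Thus $\tau U$ and $U^{-1}\tau$ have holomorphic coefficients. By~\eqref{conj} the same is true of $U^{-1}RU$, and the lemma follows.
\end{proof}

\begin{proposition}\label{rational}
There is $e\ge1$ such that the coefficients of $P_t$ and $Q_t$ lie in $k(x,\omega)$, where $\omega=(1+t)^{1/e}$. Moreover, there is $0\neq\sigma\in k[x,\omega]$ such that $\sigma P_t^r\sigma$ and $\sigma Q_t^r\sigma$ have coefficients in $k[x,\omega^{\pm1}]$ for all $r\ge0$.
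\end{proposition}

\begin{proof}
Let $f$ be a coefficient, and suppose that it is transcendental over $k(x,t)$. Take $I$ large and let $M=I^2$. Let $\nu_1<\dots<\nu_M$ be the $t$-adic orders that occur in the $k(x)$-span of the series $t^if^j$, with $0\le i,j<I$. Their sum $\Sigma$ is at least $M(M-1)/2$. Let $b(x)\ne0$ be the determinant of the coefficients of $t^{\nu_1},\dots,t^{\nu_M}$ in these series. By Lemma~\ref{integral}, $\deg b\le2C\Sigma$ and $d^{2\Sigma}b\in\mathcal O_k[x]$.

Fix an embedding of $k$. By Lemma~\ref{mero} we can write $f=f_1/f_2$, with $f_1,f_2$ holomorphic on $\Delta'\times\C$ and $f_2(x,0)=1$, where $\Delta'$ is a small closed disc. By the choice of the $\nu_l$, the determinant does not change if we substitute $t=e^u-1$ and multiply all the series by $f_2^I$. For any $R$, Cauchy's inequality on $|u|=R$ gives
$$
\max_{\Delta'}|b|\le M!\,C_R^{IM}R^{-\Sigma}\le(2/R)^\Sigma,
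$$
once $I$ is large with respect to $R$. So the coefficients of $d^{2\Sigma}b$ are at most $(C'/R)^\Sigma$ in every embedding, with $C'$ independent of $R$ and $I$. Taking $R>C'$ we get $b=0$, a contradiction.

So $f$ is algebraic. Its translates by $u\mapsto u+2\pi il$ satisfy the same equation, and hence $f$ is meromorphic in $(x,\omega)\in\Delta\times\C^\times$ for some $e$. For general $x$ it is then a rational function of $\omega$ of bounded degree. By the Hankel determinant criterion, $f\in k(x,\omega)$.

The Taylor coefficients of $f$ at $\omega=1$ are polynomials in $x$. So no line $x=\mathrm{const}$ is a pole of $f$, and every polar curve in $\C\times\C^\times$ meets $\Delta\times\C^\times$. By Lemma~\ref{mero}, we can take for $\sigma$ a high power of a common denominator of $P_t$ and $Q_t$.
\end{proof}

\begin{theorem}\label{jac}
Let $\gamma_i=2^{n_i}c_{j_i}$. There is a Jacobian pair $f,g\in\C[x,y]$ with $f=y^N+O(y^{N-2})$ and
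\begin{equation}\label{class}
g=\sum_{i\le h'}\gamma_if^{j_i/N}-N^{-1}xy^{1-N}+O(y^{-N}).
\end{equation}
\end{theorem}

\begin{proof}
Reduce $P_t$ and $Q_t$ modulo a prime $\p$ outside a finite set. By Gauss's lemma the property of $\sigma$ is preserved. The skew field of fractions of $F(x,\omega)[\partial]$ has prime degree $p$, so $P_t$ and $Q_t$ generate it over its center. Hence $P_t^p$ and $Q_t^p$ are central. Since $\sigma^2P_t^{pr}$ has coefficients in $F[x,\omega^{\pm1}]$ for all $r$, we get $P_t^p\in F[\omega^{\pm1}][x^p,\partial^p]$, and likewise for $Q_t^p$. Their degrees in $(x^p,\partial^p)$ are bounded independently of $\p$.

The operator $L^p$ is the monic $N$-th root of $P_t^p$, so it is central. The operator $R=Q_t-q_t(L)$ satisfies $[R,L]=N^{-1}L^{1-N}$. By Jacobson's formula,
$$
Q_t^p=\sum_jc_j(t)^p(L^p)^j+R^p+(\ad R)^{p-1}q_t(L).
$$
The last term has order at most $N'-(p-1)N$, which is less than $p(1-N)$ for large $p$. So the central element $Q_t^p-\sum c_j(t)^p(L^p)^j$ has leading term $-N^{-1}x^p\partial^{p(1-N)}$.

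Set $\omega=2^{1/e}$, so that $t=1$, and apply the inverse of Frobenius to the coefficients. We obtain a solution of~\eqref{class} over $\ov F$, of bounded degree, with $f$ monic in $y$. As this holds for almost all $\p$, there is a solution over $\C$. A substitution $y\mapsto y+a(x)$ removes the term $y^{N-1}$ of $f$. Finally,~\eqref{class} gives $\{g,f\}=1+O(y^{-1})$, and so $\{g,f\}=1$.
\end{proof}

\section{The expansions of a Jacobian pair}

Let $(f,g)$ be a Jacobian pair over an algebraically closed field of characteristic zero. For real $\delta>-1$, let $v_\delta$ be the degree with $v_\delta(x)=1$ and $v_\delta(y)=\delta$, and let $\ell_\delta$ denote the leading form. We write $a=1+\delta$ and $w=v_\delta(f)$, and we assume that $w>0$. The \emph{top} and \emph{bottom} monomials of a form are those of largest and smallest degree in $y$. A monomial $x^iy^j$ is \emph{above the diagonal} if $i<j$.

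The next two lemmas are variants of standard tools (compare~\cite{A,J,GGV3}).

\begin{lemma}\label{expansion}
In the $v_\delta$-completion of the field of rational functions we have
$$
fg=\sum_{s>a/w}\gamma_sf^s+\Theta,\qquad v_\delta(\Theta)=a,\qquad\{\ell_\delta\Theta,\ell_\delta f\}=\ell_\delta f,
$$
where the sum is finite and $(\ell_\delta f)^s$ is a polynomial whenever $\gamma_s\ne0$.
\end{lemma}

\begin{proof}
Start with $\Theta=fg$, which satisfies $\{\Theta,f\}=f$. This identity forces $v_\delta(\Theta)\ge a$. If $v_\delta(\Theta)>a$, then the leading forms commute, so $\ell_\delta\Theta=\gamma(\ell_\delta f)^s$ with $s>a/w$. We subtract $\gamma f^s$, which is defined by the binomial series. The exponents have bounded denominators, so the process stops.
\end{proof}

We call $\sum\gamma_sf^s$ the \emph{expansion at $\delta$}. Its coefficients are unique up to roots of unity, which we ignore.

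\begin{lemma}\label{edge}
Let $\delta\in\Q$ and $z=yx^{-\delta}$. Write $\ell_\delta f=x^wu(z)$ and $\ell_\delta\Theta=x^a\varphi(z)$, and set $\Phi=\varphi u^{-a/w}$. If the top monomial of $\ell_\delta f$ is above the diagonal, then:
\begin{enumerate}
\item $\Phi'=w^{-1}u^{-a/w}$, and $\varphi$ is a polynomial with $\varphi(c)=0$ and $\varphi'(c)\in\Q^\times$ at each root $c$ of $u$,
\item $u$ has a root of multiplicity greater than $w/a$,
\item $\Phi(\infty)$ is finite, and it is nonzero if $u$ has two distinct roots.
\end{enumerate}
\end{lemma}

\begin{proof}
The bracket relation reads $w\varphi'u-a\varphi u'=u$, which is the formula for $\Phi'$. For a root $c$ of multiplicity $\mu$, put $\kappa_c=a\mu/w$. As $\Phi$ is algebraic, $\kappa_c\ne1$. The order of $\Phi$ at $c$ is congruent to $-\kappa_c$ modulo $\mathbb Z$, and so it is $1-\kappa_c$. Thus $\varphi(c)=0$ and $\varphi'(c)=1/(w-a\mu)$. There are no poles of $\varphi$ at other points. This proves~(1).

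By hypothesis $\kappa=\sum\kappa_c>1$, so $\Phi(\infty)$ is finite. Being nonconstant, $\Phi$ has a pole, which proves~(2). If $\Phi(\infty)=0$, then $\infty$ is a zero of order $\kappa-1$. If $u$ has two distinct roots, this exceeds the total order $\sum_{\kappa_c>1}(\kappa_c-1)$ of the poles, which is impossible.
\end{proof}

A \emph{generic pair of length $r$} is a non-invertible Jacobian pair whose expansion at some $\delta>0$ is $\sum_{i=1}^r\gamma_if^{s_i}$, with $\gamma_1,\dots,\gamma_r$ algebraically independent over $\Q$. Here the $s_i$ are those of our reduced pair.

\begin{proposition}\label{standard}
An automorphism with Jacobian $1$ takes a generic pair of length $r$ to one with the following properties.
\begin{enumerate}
\item For all $\delta>0$ we have $\ell_\delta f=x^Ay^B$, with $1\le A<B$, and the expansion is $\sum_{i\le r'}\gamma_if^{s_i}$, with $r'\le r$.
\item There is $\delta_0\in(-1,0)$ such that the top monomial of $\ell_{\delta_0}f$ is above the diagonal, and its bottom monomial is a multiple of $x^\alpha y^\beta$ with $\alpha>\beta$.
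\item For $\delta\ge\delta_0$, the expansion at $\delta$ consists of the terms with $s_i>a/w$.
\item If $\delta\ge\delta_0$ and $\ell_\delta f$ is not a monomial, then $a/w=s_i$ and $\Phi(\infty)=\gamma_i$ for some $i\le r'$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose coordinates as in Theorem~\ref{known}(3). For irrational $\delta$, the form $\ell_\delta\Theta$ is a multiple of $xy$, so $\ell_\delta f$ is never a multiple of a power of $xy$. Thus $A<B$, and a scaling $(x,y)\mapsto(cx,y/c)$ makes the coefficient of $x^Ay^B$ equal to $1$. A power $(x^Ay^B)^s$ with $s>0$ that is a polynomial has degree greater than $xy$ for all $\delta>0$. So the expansion is the same for all $\delta>0$.

Let $v$ be the degree, in the old coordinates, at which the expansion was given. Then $v(x)$ and $v(y)$ are positive, and $v(xy)$ is at least the old value of $a$, because $\{y,x\}=1$. The series of Lemma~\ref{expansion} for $\delta=v(y)/v(x)$ converge for $v$, and $v(\Theta)\le v(xy)$. Hence the new expansion is an initial part of the old one. This proves~(1).

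By Lemma~\ref{edge}(2) we can translate $y$ so that the bottom monomial of $\ell_0f$ is above the diagonal. By Theorem~\ref{known}(2), $f(x,0)$ is not constant, since otherwise $g(x,0)$ would be linear. So $w\ge1$ for all $\delta$, and the leading monomials are below the diagonal for $\delta$ near $-1$. This gives~(2).

The series used at $\delta$ also converge at every nearby $\delta'$, and there $\Theta$ is a fixed rational function plus a term of negative degree. So $v_{\delta'}(\Theta)$ is continuous at $\delta$, and $\ell_{\delta'}\Theta=\ell_{\delta'}\ell_\delta\Theta$. Therefore the coefficient of $f^s$ is locally constant on the set where $s>a/w$. Since $a/w$ is strictly decreasing on $[\delta_0,\infty)$, item~(3) follows.

In~(4) the polynomial $u$ has two distinct roots. For $\delta=0$ this is because $0$ is a root. For $\delta\in(-1,0)$ it is because the roots are stable under a nontrivial root of unity. By Lemma~\ref{edge}(3), the top monomial of $\ell_\delta\Theta$ is $\Phi(\infty)\neq0$ times that of $(\ell_\delta f)^{a/w}$. So $\Phi(\infty)f^{a/w}$ is a term of the expansion just above $\delta$.
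\end{proof}

We say that such a pair is \emph{standard}, and we replace $r$ by $r'$. We write $a_0,w_0$ for the values of $a,w$ at $\delta_0$, and we define $\iota<r$ by $s_{\iota+1}=a_0/w_0$. Since $a_0<1\le w_0$ and $s_1>1$, we have $\iota\ge1$. By Lemma~\ref{expansion},
\begin{equation}\label{div}
s_i\alpha\in\mathbb N\qquad\text{for all $i\le\iota$.}
\end{equation}

\begin{proposition}\label{exists}
There is a standard generic pair of length less than $h$.
\end{proposition}

\begin{proof}
Let $(f,g)$ satisfy the conditions of Theorem~\ref{jac} for some $\gamma_i$. It is not invertible, by Theorem~\ref{known}(1). Let $\delta$ be the least number $\ge1$ with $v_\delta(f)=N\delta$. Consider
$$
\Theta'=fg-\sum_{N+j_i>a/\delta}\gamma_if^{s_i},
$$
which has degree at most $a/\delta$ in $y$. If $v_\delta(\Theta')>a$, its leading form would be a multiple of a power of $\ell_\delta f$, of degree greater than $a/\delta$ in $y$. So $\Theta'=\Theta$. If $\delta>1$, then the top monomial of $\ell_\delta\Theta$ is $-xy/N$, so $\Phi(\infty)=0$. But $u$ has two distinct roots, since it is not a monomial and has no term $z^{N-1}$. This contradicts Lemma~\ref{edge}(3). Thus $\deg f=N$, and the expansion at $1$ is $\sum_{N+j_i>2}\gamma_if^{s_i}$.

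It follows that the $(\gamma_i)\in\C^{h'}$ for which such a pair exists form a constructible set defined over $\Q$. By Theorem~\ref{jac} this set is Zariski dense, so it contains a point with algebraically independent coordinates. Put the corresponding pair in standard form. If its length were $h$, then $N$ would divide $A$ and $B$. This is impossible, because $N=Av(x)+Bv(y)$, where $v$ is the old total degree.
\end{proof}

\section{The descent}

Let $K$ be a complete algebraically closed non-archimedean field, with value group $\mathbb R_{>0}$ and residue characteristic zero. A closed disc or polydisc $D$ defines a Gauss norm. A bar denotes the reduction at $D$, after rescaling the function and the coordinates to norm one.

Let $f,g\in K[x]$. For the moment, $s_1>s_2>\dots$ are arbitrary positive rational numbers, and $\gamma_i\in K^\times$ and $\vartheta>0$ are such that, for all $\rho>0$ and $i>1$,
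\begin{equation}\label{order}
|\gamma_i|\rho^{s_i}>\vartheta\quad\Longrightarrow\quad|\gamma_{i-1}|\rho^{s_{i-1}}>|\gamma_i|\rho^{s_i}.
\end{equation}
Set $\Theta_i=fg-\sum_{j\le i}\gamma_jf^{s_j}$. We say that $\Theta_i$ is \emph{defined at $D$} if these powers lie in the completion of $K(x)$ at $D$.

\begin{remark}\label{cont}
Suppose that these powers are analytic on a thin annulus just outside $D$. Suppose also that in the limit at $D$ we have $|\Theta_i|\le|\gamma_if^{s_i}|$ and $\vartheta<|\gamma_if^{s_i}|$. Then $\Theta_{i-1}$ is defined at $D$, and so is $\Theta_i$ if the first inequality is strict. Indeed, by~\eqref{order}, for successive $j$ the reduction of $\Theta_{j-1}$ is a rational function with the same expansion at infinity as a multiple of $\ov f^{s_j}$. Hensel's lemma then gives $f^{s_j}$.
\end{remark}

\begin{lemma}\label{poles}
If $\Theta_i$ is defined at $D$ and $\vartheta\le|\Theta_i|<|\gamma_if^{s_i}|$, then $\ov\Theta_i$ is a polynomial that vanishes at the zeros of $\ov f$. The same holds for $f,g\in K[x,y]$ and a polydisc.
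\end{lemma}

\begin{proof}
The form $\Theta_i\,df/f$ is exact on the boundary annulus of each residue class. So if $\ov\Theta_i$ is a polynomial, it vanishes at the zeros of $\ov f$. We prove that it is a polynomial by induction on $i$. For $i=0$ this is clear, with no condition on the norm.

Suppose that $\ov\Theta_i$ has a pole. The corresponding residue class contains zeros of $f$. As we shrink $D$ into this class, $|\Theta_i|$ increases strictly and $|f|$ decreases. By logarithmic convexity this continues until we reach the smallest disc that contains those zeros. If there we still have $|\Theta_i|<|\gamma_if^{s_i}|$, then $\Theta_i$ is defined by Remark~\ref{cont}. Its reduction vanishes at infinity, so it has a pole, and we go on shrinking.

Since $|f|$ tends to zero, we arrive at a disc where $|\Theta_i|=|\gamma_if^{s_i}|>\vartheta$. There $\Theta_{i-1}$ is defined, and its reduction is, up to a constant,
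$$
F=\ov f^{s_i}+R,\qquad\text{with $0\ne R=O(x^{-1})$.}
$$
By~\eqref{order} and the inductive hypothesis, $F$ is a polynomial that vanishes at the zeros of $\ov f$. So $F'-s_iF\ov f'/\ov f=R'-s_iR\ov f'/\ov f$ is a polynomial that vanishes at infinity, and hence it is zero. Thus $R$ is a multiple of $\ov f^{s_i}$, which is absurd.

For a polydisc, apply this to each variable, over the completed field of the other one.
\end{proof}

\begin{proposition}\label{descent}
Let $(f,g)$ be a standard generic pair of length $r$. If $s_\iota\alpha\ge2$, then there is a generic pair of length $\iota$.
\end{proposition}

\begin{proof}
Let $\varrho=2^{-\mu}$, where $\mu$ is a large integer, and set
$$
\rho_0=2^{w_0}\varrho^{3\alpha+2\beta}\qquad\text{and}\qquad\vartheta=2^{a_0}\varrho^5 .
$$
Adjoin a variable $\pi$ to the ground field. On $\Q(\pi,\gamma_1,\dots,\gamma_r)$ take the Gauss norm, trivial on $\Q$, with
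$$
|\pi|=1/2,\qquad|\gamma_i|\rho_0^{s_i}=\vartheta\ \text{ for $i\le\iota$},\qquad|\gamma_i|=1\ \text{ for $i>\iota$}.
$$
Extend it to a field $K$ as above that contains the coefficients of $f$ and $g$. The hypothesis gives
\begin{equation}\label{five}
s_\iota(3\alpha+2\beta)>5 .
\end{equation}
So for large $\mu$ we have $\rho_0<1$, $\vartheta<1$ and $|\gamma_\iota|>1$. Condition~\eqref{order} holds for $i\le\iota$, and it holds for all $i$ if $\vartheta$ is replaced by $1$.

\smallskip

\noindent\emph{Step 1: we may assume that $f$ has integral coefficients.}\enspace Let $M=A+B$. At $\delta=1$, the series $\Theta_r$ is $xy/(A-B)$ plus Laurent monomials of lower degree. So, after translating $x$ and $y$, on the line $y=x+X$ we have
\begin{align*}
f&=x^M+BXx^{M-1}+O(x^{M-2}),\\
\Theta_r&=(A-B)^{-1}f^{2/M}+M^{-1}Xf^{1/M}+\Theta^*,\qquad\Theta^*=O(x^{-1}).
\end{align*}
There is no constant term, because $\Theta^*df/f$ is exact. Take $|X|=1$ and append the two displayed powers to our list. Since $s_r>2/M$, condition~\eqref{order} still holds with $1$ in place of $\vartheta$.

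Suppose that the smallest disc $D$ that contains the zeros of $f$ on this line has radius $R>1$. Outside $D$ the function $\Theta^*$ is analytic. If $|\Theta^*|\ge R$ in the limit at $D$, then $|\Theta^*|=1$ at some larger disc, where $\ov{\Theta^*}$ has a pole. This contradicts Lemma~\ref{poles}. If $|\Theta^*|<R$, then $\ov f$ is an $M$-th power by Remark~\ref{cont}, although it has two distinct roots. So all the zeros are within distance $1$ of their mean $-BX/M$.

This holds whenever $|X|=1$, so $f$ is integral. The coefficient of $x^A$ is a monic integral polynomial in $y$. Therefore the translation of $y$ that restores the standard form is integral.

\smallskip

\noindent\emph{Step 2: the top and bottom coefficients of $\ell_{\delta_0}f$ are units.}\enspace We go down the edges of the Newton polygon from $x^Ay^B$. Suppose that the top coefficient of an edge with $\delta_0\le\delta\le0$ is a unit. Then the roots of $u$ are integral. By Proposition~\ref{standard}(4), $\Phi(\infty)$ is a unit. Expanding $\varphi=u^{a/w}\Phi$ at infinity, we see that $\varphi$ is integral, with unit leading coefficient. By Lemma~\ref{edge}(1), distinct roots of $u$ have distinct reductions. Now either $0$ is a root, or the roots are stable under a nontrivial root of unity. So the nonzero roots are units, and hence the bottom coefficient is a unit.

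\smallskip

\noindent\emph{Step 3: the polydisc with radii $(2,2^{\delta_0})$.}\enspace At radii $(R,R^{\delta_0})$ with $R\ge2$, Steps~1 and~2 show that $f$ has the same reduction as $\ell_{\delta_0}f$. So the series that define $\Theta=\Theta_\iota$ at $\delta_0$ converge. The leading form of $\Theta$ has norm $|xy|=|f|^{s_{\iota+1}}$, which lies between $\vartheta$ and $|\gamma_\iota f^{s_\iota}|$.

We claim that its other homogeneous components have smaller norm. Otherwise, take the largest $R$ at which one of them reaches $|xy|$. By Lemma~\ref{poles}, the reduction of this component is a polynomial that vanishes on $\ov f=0$. It commutes with $\ov f$, because $\{\ov\Theta,\ov f\}=\ov f$. So it is a multiple of a positive power of $\ov f$, and its bottom monomial is below the diagonal. Then its degree is at least $1>a_0$, a contradiction.

Rescale $x$, $y$, $f$ and $g$ by powers of $\pi$, keeping $\{g,f\}=1$, so that the polydisc for $R=2$ becomes the unit polydisc and $|f|=1$ on it. Now $\vartheta=\varrho^5$ and $\rho_0=\varrho^{3\alpha+2\beta}$. By Lemma~\ref{poles} and homogeneity,
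$$
\ov f=x^\alpha y^\beta(c+\cdots)\qquad\text{and}\qquad\ov\Theta=xy\bigl((\alpha-\beta)^{-1}+\cdots\bigr),
$$
where $c\neq0$ and the dots stand for polynomials divisible by $xy^2$.

By Hensel's lemma there is a substitution $x\mapsto x+b+b'y$, $y\mapsto y+b''$, with $|b|,|b'|,|b''|<1$, that removes from $f$ the monomials
\begin{equation}\label{gone}
x^{\alpha-1}y^\beta,\qquad x^{\alpha-1}y^{\beta+1}\qquad\text{and, if $\beta>0$,}\qquad x^\alpha y^{\beta-1}.
\end{equation}
If $\beta=0$ we take $b''=0$. In that case $\Theta(x,0)$ has degree at most $a_0<1$, so the Laurent expansion of $\Theta$ contains no multiple of the monomial $x$.

\smallskip

\noindent\emph{Step 4: shrinking the polydisc.}\enspace Consider the radii $(R^3,R^2)$, and give $x,y$ the weights $3,2$. For $R<1$ close to $1$, the only dominant monomial of $f$ is $x^\alpha y^\beta$, and that of $\Theta$ is $xy$. We claim that this remains true for $\varrho<R<1$.

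Otherwise let $R_1>\varrho$ be the largest radius at which it fails. By~\eqref{five} we have $\vartheta<|\Theta|=|xy|<|\gamma_\iota f^{s_\iota}|$ at $R_1$. As in Remark~\ref{cont}, $\Theta$ is defined there. By Lemma~\ref{poles}, $\ov\Theta$ is a polynomial with weighted leading form $xy/(\alpha-\beta)$. The monomials of smaller weight are $1$, $y$, $x$ and $y^2$. So
$$
(\alpha-\beta)\ov\Theta=x'y'+\mathrm{const},\qquad x'=x+b_1+b_2y,\quad y'=y+b_3 .
$$
The equation $\{\ov\Theta,\ov f\}=\ov f$ says that $\ov f$ is $x'^{\,\alpha-\beta}$ times a polynomial in $x'y'$. Since $\ov\Theta$ vanishes on $\ov f=0$, the constant is zero and $\ov f$ is a multiple of $x'^{\,\alpha}y'^{\,\beta}$. The absence of the monomials~\eqref{gone}, together with the last sentence of Step~3 when $\beta=0$, gives $b_1=b_2=b_3=0$. So $\ov f$ and $\ov\Theta$ are monomials, contrary to the choice of $R_1$.

At $R=\varrho$, each term $\gamma_if^{s_i}$ with $i\le\iota$ has norm $\vartheta=|xy|$, and so does $\Theta$. Hence $|fg|\le|xy|$. Rescaling by powers of $\pi$ and reducing, we obtain a Jacobian pair $(\tilde f,\tilde g)$ over the residue field. The weighted leading form of $\tilde f$ is a multiple of $x^\alpha y^\beta$, and
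$$
\tilde f\tilde g=\sum_{i\le\iota}\tilde\gamma_i\tilde f^{s_i}+\tilde\Theta,
$$
where $\tilde\Theta$ has weight $5$. By~\eqref{five}, the sum is the expansion at $\delta=2/3$. Each $\tilde\gamma_i$ is the residue of $\gamma_i$ times a power of $\pi$, so these elements are algebraically independent.

It remains to check that the pair is not invertible. If $\beta=0$, its degrees on the line $y=0$ are $\alpha$ and $\alpha n/m$, and Theorem~\ref{known}(1) applies. If $\beta>0$, the derivation $\{-,x^\alpha y^\beta\}$ is not locally nilpotent. Then neither is $\{-,\tilde f\}$, so $\tilde f$ is not a coordinate.
\end{proof}

\begin{theorem}\label{main}
If $(P,Q)$ is a reduced pair, then $N+j_i=e_i$ for some $i$ with $2\le i\le h-2$. In particular, $(P,Q)$ has at least four characteristic exponents.
\end{theorem}

\begin{proof}
Take a generic pair of minimal length $r$. By Propositions~\ref{standard} and~\ref{exists}, we may assume that it is standard, and $r<h$. Since $\iota<r$, Proposition~\ref{descent} and~\eqref{div} give $s_\iota\alpha=1$. So $N=\alpha(N+j_\iota)$. By~\eqref{div} again, $N+j_\iota$ divides $N+j_i$ for all $i\le\iota$. Hence it divides $e_\iota$, and so it equals $e_\iota$. Finally, $\iota\ge2$ because $s_1>1$, and $\iota\le r-1\le h-2$.
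\end{proof}

\begin{remark}
The hypothesis $s_\iota\alpha\ge2$ enters only through~\eqref{five}, which makes the terms $\gamma_if^{s_i}$ dominate $xy$ while the polydisc shrinks. When $s_\iota\alpha=1$, the term $f^{s_\iota}$ is close to a multiple of $x$ and this mechanism fails. By Theorem~\ref{main}, this is the only case of the Dixmier conjecture that is left.
\end{remark}

\end{document}
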